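\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\acrit}{\alpha_{\mathrm{crit}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\newtheorem{corAlph}[thmAlph]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\title{Cartesian Products and Ordered Forests in Product Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

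\begin{document}

\begin{abstract}
Let $A$ be a set of at least $b^{\alpha n}$ leaves in a product of $d$ many $b$-ary trees of height $n$. Fish and Skinner showed that if $\alpha>d-1+\log_b(b-1)$, then the ancestor closure of $A$ contains an arithmetic copy of a $b^d$-ary tree. We prove that the same sharp exponent forces a full Cartesian product of $d$ arithmetic subtrees with a common gap. Moreover, every acyclic pattern in the product of their leaves can be realised by points of $A$ itself.

The method also shows that every interval $d$-partite ordered $d$-uniform tight tree has extremal number at most
\[ n^{d-1}\exp\big(O(\sqrt{\log n})\big). \]
This answers a question of F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete in every uniformity, and is best possible up to the implied constant. Finally, we show that the critical leaf-growth exponent of any family of configurations in a product of trees is attained by Cartesian products.
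\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
In 2003 Furstenberg and Weiss \cite{FW} found that exponentially large sets of leaves in a tree always generate arithmetically structured subtrees. Fix $b\geq2$, put $\Lambda=\{0,\ldots,b-1\}$, and let $T_n=\Lambda^{\leq n}$ be the tree of words of length at most $n$, with leaf set $\partial T_n=\Lambda^n$. The level of a word is its length. We write $[k]=\{1,\ldots,k\}$.

\begin{defn}
A \textit{replica} of $T_k$ is the image $S$ of a map $\phi:T_k\to T_n$ such that
\begin{enumerate}[(i)]
\item vertices at a common level are sent to a common level, and
\item the $b$ children of each non-leaf vertex $x$ are sent to descendants of the $b$ different children of $\phi(x)$.
\end{enumerate}
Its leaves are $\partial S=\phi(\partial T_k)$, and its \textit{signature} is the set of levels it occupies. It is \textit{arithmetic} if the signature is an arithmetic progression, whose common difference is then called the \textit{gap}.
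\end{defn}

For $A\subset(\partial T_n)^d$, the \textit{ancestor closure} $\Gamma_A\subset T_n^d$ consists of all coordinatewise prefixes of points of $A$.

\begin{thm}[Furstenberg--Weiss 2003 \cite{FW}]
Let $b=2$, $k\geq1$ and $\alpha>0$. If $n$ is large enough and $A\subset\partial T_n$ has $|A|\geq2^{\alpha n}$, then $\Gamma_A$ contains an arithmetic replica of $T_k$.
\end{thm}

Pach, Solymosi and Tardos \cite{PST} gave a combinatorial proof, and Bulinski and Fish \cite{BF} studied sets of positive density in products of trees. The leaf-generated problem in products was taken up by Fish and Skinner, who identified the exponent
\[ \acrit(d,b)=d-1+\log_b(b-1). \]

\begin{thm}[Fish--Skinner 2026 \cite{FS}]\label{Th: FS}
Let $k\geq1$ and $\alpha>\acrit(d,b)$. If $n$ is large enough and $A\subset(\partial T_n)^d$ has $|A|\geq b^{\alpha n}$, then $\Gamma_A$ contains a copy of the $b^d$-ary tree of height $k$ with the following properties. Its generations occupy an arithmetic progression of product levels, and the children of each non-leaf vertex $u$ lie below the $b^d$ different vertices obtained by appending a letter to every coordinate of $u$.
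\end{thm}

This leaves two questions. The configuration in Theorem~\ref{Th: FS} is a single tree, whose different branches need not line up in any coordinate. Does $\Gamma_A$ contain an actual product of replicas? The configuration also consists only of ancestors. Can it be extended to points of $A$ with prescribed coordinates exactly equal? We answer both questions at the same exponent. The second turns out to be closely tied to an open problem on ordered hypergraphs.

\subsection{Grids of dyadic rectangles}
Take $b=d=2$. Words are dyadic intervals, $A$ is a union of small dyadic squares, and $\Gamma_A$ is the set of dyadic rectangles meeting $A$. A product of replicas in $\Gamma_A$ is then a $2^k\times2^k$ grid of rows and columns in which every crossing is occupied.

One cannot expect to thin all the rows and columns down to width $2^{-n}$ and keep every crossing occupied, since a bipartite graph with $2^{\alpha n}$ edges and $2^n$ vertices on each side can have large girth when $\alpha$ is close to $1$. Cycles are the only obstruction.

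\begin{thmAlph}\label{Thm: planar}
Let $b=2$, $k\geq1$ and $\alpha>1$. If $n$ is large enough and $A\subset\partial T_n\times\partial T_n$ has $|A|\geq2^{\alpha n}$, then there are arithmetic replicas $S_1,S_2$ of $T_k$ with the same gap such that $S_1\times S_2\subset\Gamma_A$.

Moreover, for every acyclic bipartite graph $P\subset\partial S_1\times\partial S_2$, each $s\in\partial S_r$ can be extended to a word $\varphi_r(s)$ of length $n$ so that $(\varphi_1(s),\varphi_2(s'))\in A$ for all $(s,s')\in P$.
\end{thmAlph}

The idea is to choose the scales in the two coordinates independently. For a random point of $A$, we select a horizontal branching pattern around it at one scale and a vertical pattern at another. The vertical selection reveals a bounded amount of information about the horizontal coordinate. The chain rule shares this information among all horizontal scales, so a typical scale receives almost none. The horizontal branching therefore survives when we fix the vertical pattern, and vice versa.

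\subsection{The general case}
In higher dimensions we use the standard notion of an acyclic hypergraph.

\begin{defn}
A finite non-empty set $P$ of $d$-tuples is a \textit{forest} if its points can be listed as $p^1,\ldots,p^m$ so that each $p^l$ with $l\geq2$ has a \textit{parent} $p^{l'}$, $l'<l$, with the following property: if $p^l_r=p^j_r$ for some coordinate $r$ and some $j<l$, then $p^l_r=p^{l'}_r$.
\end{defn}

For $d=2$ these are the edge sets of acyclic bipartite graphs.

\begin{thmAlph}\label{Thm: general}
Let $b,d\geq2$, $k\geq1$ and $\alpha>\acrit(d,b)$. If $n$ is large enough and $A\subset(\partial T_n)^d$ has $|A|\geq b^{\alpha n}$, then there are arithmetic replicas $S_1,\ldots,S_d$ of $T_k$ with the same gap such that
\[ S_1\times\cdots\times S_d\subset\Gamma_A. \]
Moreover, for every forest $P\subset\partial S_1\times\cdots\times\partial S_d$, each $s\in\partial S_r$ can be extended to a word $\varphi_r(s)$ of length $n$ so that $(\varphi_1(p_1),\ldots,\varphi_d(p_d))\in A$ for all $p\in P$.
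\end{thmAlph}

Theorem~\ref{Thm: planar} is the case $b=d=2$. Keeping only the tuples whose entries belong to a common generation recovers Theorem~\ref{Th: FS}. Geometrically, every set $E\subset[0,1)^d$ of upper Minkowski dimension greater than $\acrit(d,b)$ meets all the boxes of some product of arithmetic replicas of any given height.

\subsection{Ordered hypergraphs}
If we remember only the left-to-right order of the leaves, Theorem~\ref{Thm: general} becomes a statement in ordered Tur\'an theory. Let $\mathcal T$ be a $d$-uniform hypergraph with linearly ordered vertices. Write $\ex_<(n,\mathcal T)$ for the largest number of edges in a $d$-uniform hypergraph on $[n]$ with no order-preserving copy of $\mathcal T$. This number has order $n^d$ unless $\mathcal T$ is \textit{interval $d$-partite}, meaning that its vertices split into $d$ consecutive intervals, each meeting every edge once. A \textit{tight tree} is built from one edge by repeatedly adding an edge made of a new vertex and $d-1$ vertices of an existing edge.

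\begin{qu}[F\"uredi--Jiang--Kostochka--Mubayi--Verstra\"ete \cite{FJKMV}]\label{Qu: FJKMV}
Is $\ex_<(n,\mathcal T)\leq n^{d-1+o(1)}$ for every interval $d$-partite tight tree $\mathcal T$?
\end{qu}

For $d=2$ this is a weak form of a conjecture of Pach and Tardos \cite{PaT}. After partial results of Kor\'andi, Tardos, Tomon and Weidert \cite{KTTW}, it was proved by Gishboliner and Li \cite{GL}. Pettie and Tardos \cite{PeT} showed that in every uniformity the factor $n^{o(1)}$ can be as large as $\exp(c\sqrt{\log n})$. For $d\geq3$, the bound $O(n^{d-1})$ is known for matchings, by the extension due to Klazar and Marcus \cite{KM} of the Marcus--Tardos theorem \cite{MT}, and for zigzag paths (see \cite{FJKMV}). To our knowledge Question~\ref{Qu: FJKMV} has remained open for all $d\geq3$, and these are the cases of interest here.

\begin{thmAlph}\label{Thm: ordered}
For all $d\geq2$ and $k\geq1$ there is $C=C(d,k)$ with the following property. If $N\geq2$ and $A\subset[N]^d$ satisfies
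\[ |A|\geq N^{d-1}\exp\big(C\sqrt{\log N}\big), \]
then for every forest $P\subset[k]^d$ there are strictly increasing maps $\varphi_1,\ldots,\varphi_d:[k]\to[N]$ with $(\varphi_1(p_1),\ldots,\varphi_d(p_d))\in A$ for all $p\in P$.
\end{thmAlph}

\begin{corAlph}\label{Cor: hypergraphs}
Every interval $d$-partite tight tree $\mathcal T$ satisfies
\[ \ex_<(n,\mathcal T)\leq n^{d-1}\exp\big(O_{\mathcal T}(\sqrt{\log n})\big). \]
\end{corAlph}

The higher-dimensional theorem also says something about ordinary $0$--$1$ matrices whose patterns have cycles. A matrix \textit{contains} a pattern if some submatrix has a one wherever the pattern does. Given a $k\times k$ pattern $P$, let $P^{(s)}$ be the $s\times s$ block matrix in which every block is $P$.

\begin{corAlph}\label{Cor: blow-ups}
If the ones of $P$ form a forest and $s\geq2$, then an $N\times N$ matrix not containing $P^{(s)}$ has at most $N^{2-1/s}\exp\big(O_{P,s}(\sqrt{\log N})\big)$ ones.
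\end{corAlph}

Without the ordering, the bound $O(N^{2-1/s})$ for such blow-ups of trees is due to Grzesik, Janzer and Nagy \cite{GJN}. With the ordering, Janzer, Janzer, Magnan and Methuku \cite{JJMM} obtained the exponent $2-1/s$ for patterns with at most $s$ ones in each row. In Corollary~\ref{Cor: blow-ups} both rows and columns may have arbitrarily many ones.

Finally, we return to trees and consider arbitrary growth rates. Say that a family $\mathcal C$ of finite sets of $d$-tuples of words \textit{occurs} in $\Gamma_A$ if $uC\subset\Gamma_A$ for some $C\in\mathcal C$ and some tuple $u$, where concatenation is coordinatewise. The \textit{critical exponent} of $\mathcal C$ is the upper limit of $n^{-1}\log_b\max|A|$, the maximum being over those $A\subset(\partial T_n)^d$ for which $\mathcal C$ does not occur in $\Gamma_A$.

\begin{thmAlph}\label{Thm: product}
Let $b\geq2$, $d,q\geq1$ and $\varepsilon>0$. If $n$ is large enough and $A\subset(\partial T_n)^d$ has $|A|\geq b^{\alpha n}$, then there are $u\in\Gamma_A$ and non-empty sets $B_1,\ldots,B_d\subset\Lambda^q$ with
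\[ u(B_1\times\cdots\times B_d)\subset\Gamma_A\qquad\text{and}\qquad |B_1|\cdots|B_d|\geq b^{(\alpha-\varepsilon)q}. \]
Consequently, the critical exponent of any family $\mathcal C$ is unchanged if $A$ is required to be a Cartesian product.
\end{thmAlph}

Averaging entropy over scales is a standard tool in fractal geometry \cite{HS}, and our use of the chain rule to locate a scale with little mutual information is in the spirit of Tao's entropy decrement argument \cite{Tao}. The emergence of products from several independent scaling parameters has a precedent in the work of Einsiedler and Katok \cite{EK} on higher-rank actions.

\section{Fibres, frames and one-dimensional replicas}
Let $V_1,\ldots,V_d$ be finite sets and $A\subset V_1\times\cdots\times V_d$. We write $x_{-r}$ for $x$ with its $r$th coordinate removed, and $\pi_r$ for the map $x\mapsto x_{-r}$. An \textit{$r$-line} is a level set of $\pi_r$. An \textit{$r$-fibre} of $A$ is a non-empty intersection of $A$ with an $r$-line, which we identify with a subset of $V_r$. Let $\lambda(A)$ be the total number of fibres in all $d$ directions. If every $V_r$ has size $N$, then $\lambda(A)\leq dN^{d-1}$.

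\begin{lem}\label{Lem: pruning}
If $A\neq\emptyset$ and $|A|\geq D\lambda(A)$ with $D>0$, then $A$ has a non-empty subset all of whose fibres have at least $D$ points.
\end{lem}
\begin{proof}
Repeatedly delete any fibre with fewer than $D$ points. Each line is emptied at most once, so fewer than $D\lambda(A)$ points are deleted.
\end{proof}

\begin{defn}[Universal frames]
A \textit{$k$-frame} in $V_r$ is a tuple $z=(z(1),\ldots,z(k))$ of subsets of $V_r$, called its \textit{cells}. Frames $z_1,\ldots,z_d$ in $V_1,\ldots,V_d$ are \textit{universal} for $A$ if for every forest $P\subset[k]^d$ there are points $\varphi_r(a)\in z_r(a)$, for $r\in[d]$ and $a\in[k]$, such that
\[ (\varphi_1(p_1),\ldots,\varphi_d(p_d))\in A\qquad\text{for all }p\in P. \]
\end{defn}

Taking $P$ to be one point shows that every box $z_1(a_1)\times\cdots\times z_d(a_d)$ then meets $A$. In particular, each $\varphi_r(a)$ can be taken to be the $r$th coordinate of a point of $A$, even if the value $a$ is not used by $P$.

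Theorem~\ref{Thm: general} relies on the following two one-dimensional results.

\begin{thm}[Szemer\'edi \cite{Sz}]\label{Th: Sz}
For $k\geq1$, $\delta>0$ and $q$ large enough, every subset of $\{0,\ldots,q\}$ of size at least $\delta q$ contains an arithmetic progression of length $k+1$.
\end{thm}

\begin{pro}[{\cite[Proposition 2.4]{FS}}]\label{Prop: linear}
For $\gamma>\log_b(b-1)$ there is $c>0$ such that, for $q$ large enough, the ancestor closure of every $B\subset\Lambda^q$ with $|B|\geq b^{\gamma q}$ contains a replica of $T_{\lfloor cq\rfloor}$.
\end{pro}

Logarithms without a base are natural, and $\HH$ and $\II$ denote Shannon entropy and mutual information. Besides their basic properties we use Pinsker's inequality $\|\mu-\nu\|_1\leq\sqrt{2\,\mathrm D(\mu\|\nu)}$, where $\mathrm D$ is relative entropy; see \cite{CT}.

\section{Synchronising splittings in different coordinates}
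In this section we prove a general criterion for the existence of universal frames. We first show that it is enough to put a measure on each box so that neighbouring boxes have nearly the same projections.

\begin{lem}\label{Lem: gluing}
Let $z_1,\ldots,z_d$ be $k$-frames. For each $a\in[k]^d$ let $\nu_a$ be a finite measure supported on $A\cap(z_1(a_1)\times\cdots\times z_d(a_d))$. Suppose that
\[ \|\pi_r\nu_a-\pi_r\nu_{a'}\|_1\leq e \]
whenever $a$ and $a'$ differ only in coordinate $r$, and that $\nu_{a^*}(A)>dke$ for some $a^*$. Then the frames are universal for $A$.
\end{lem}
\begin{proof}
Let $p^1,\ldots,p^m$ be a forest, listed as in the definition. We build an auxiliary rooted tree whose vertices $v$ have labels $a(v)\in[k]^d$. Label the root $a^*$, and attach a path leading to a vertex $v_1$ labelled $p^1$. For $l\geq2$, if $p^{l'}$ is the parent of $p^l$, attach to $v_{l'}$ a path leading to a new vertex $v_l$ labelled $p^l$. Along each path the labels change one coordinate at a time, and only the coordinates in which the two ends differ are changed. The \textit{direction} of an edge is the coordinate that it changes.

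The first path has at most $d$ edges. Each later edge introduces a value not previously used by the forest in that coordinate. Hence there are at most $d+d(k-1)=dk$ edges.

Working from the leaves of this tree to its root, call a point $x$ in the support of $\nu_{a(v)}$ \textit{good for $v$} if, for each child $w$ of $v$, the line through $x$ in the direction of the edge $vw$ contains a point good for $w$. Let $\epsilon_v$ be the $\nu_{a(v)}$-measure of the points not good for $v$. If the edge $vw$ has direction $r$, and $U$ is the union of the $r$-lines containing no point good for $w$, then
\[ \nu_{a(v)}(U)\leq\nu_{a(w)}(U)+e\leq\epsilon_w+e. \]
Thus $\epsilon_v\leq\sum_w(\epsilon_w+e)$, summed over the children of $v$. At the root this gives $\epsilon_v\leq dke<\nu_{a^*}(A)$, so some point is good for the root.

We can now assign to every vertex $v$ a point in the support of $\nu_{a(v)}$ so that the points at the ends of an edge of direction $r$ lie on a common $r$-line. Let $x^l$ be the point at $v_l$. If $p^l$ agrees with its parent $p^{l'}$ in coordinate $r$, then $x^l_r=x^{l'}_r$. By the definition of a forest and induction on $l$, it follows that $p^l_r=p^j_r$ always implies $x^l_r=x^j_r$. We may therefore set $\varphi_r(p^l_r)=x^l_r$. The case of one-point forests shows that all cells are non-empty, so the unused values of $\varphi_r$ can be filled in too.
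\end{proof}

The measures $\nu_a$ will come from revealing each coordinate of a random point in stages. Let $X$ be a random point of $A$, on a probability space which may carry further randomness.

\begin{defn}[Splitting sequences]\label{Def: splitting}
A \textit{$k$-splitting sequence} of length $L$ in direction $r$ is a sequence $(W_t,Z_t,Y_t)_{t=1}^L$ of finitely valued random variables satisfying the following conditions, where
\[ \Omega_t=(X_{-r},W_1,\ldots,W_{t-1}). \]
\begin{enumerate}[(i)]
\item $Z_t$ is a $k$-frame in $V_r$ and is determined by $\Omega_t$.
\item $Y_t\in\{0,1,\ldots,k\}$ is determined by $W_t$, and $X_r\in Z_t(Y_t)$ whenever $Y_t\neq0$.
\item $\PP(Y_t=a\mid\Omega_t)$ is the same for all $a\in[k]$.
\end{enumerate}
Its \textit{cost} is $\frac1L\sum_{t=1}^L\HH(Z_t\mid X_r)$.
\end{defn}

Thus at stage $t$ we propose a frame, and $X_r$ is equally likely to be accepted into each of its cells. The value $Y_t=0$ means that it is not accepted.

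\begin{pro}\label{Prop: sync}
For each $r\in[d]$, let $(W^r_t,Z^r_t,Y^r_t)_{t=1}^L$ be a $k$-splitting sequence in direction $r$ of cost at most $\kappa$, all defined on the same probability space. Put
\[ \beta=\EE_{\mathbf t\in[L]^d}\,\PP\big(Y^r_{t_r}\neq0\text{ for all }r\big). \]
If
\begin{equation}\label{eq: criterion}
\beta>d^2k^{d+1}\sqrt{\frac{2d(\kappa+\log(k+1))}{L}},
\end{equation}
then there are frames $z_1,\ldots,z_d$ universal for $A$, where each $z_r$ is a value taken by some $Z^r_t$.
\end{pro}
\begin{proof}
Given $\mathbf t\in[L]^d$, we omit the subscript $t_r$ from $\Omega^r$, $Z^r$ and $Y^r$. Set
\[ O^r=(Z^s,Y^s)_{s\neq r}\qquad\text{and}\qquad J_r(\mathbf t)=\II(Y^r;O^r\mid\Omega^r). \]
The variable $O^r$ does not depend on $t_r$. Holding the other indices fixed, the chain rule therefore gives
\begin{align*}
\sum_{t_r=1}^LJ_r(\mathbf t)&\leq\sum_{t=1}^L\II(W^r_t;O^r\mid X_{-r},W^r_1,\ldots,W^r_{t-1})\\
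&\leq\HH(O^r\mid X_{-r})\leq\sum_{s\neq r}\big(\HH(Z^s\mid X_s)+\log(k+1)\big).
\end{align*}
In the last step we used that $X_s$ is part of $X_{-r}$. Averaging over the other indices yields
\begin{equation}\label{eq: small info}
\EE_{\mathbf t}J_r(\mathbf t)\leq\frac{d(\kappa+\log(k+1))}{L}.
\end{equation}

For fixed $\mathbf t$, and values $\omega$ of $\Omega^r$ of positive probability, define
\begin{multline*}
\Delta_r(\omega,c,o)=\big|\PP(\Omega^r=\omega,Y^r=c,O^r=o)\\
-\PP(Y^r=c\mid\Omega^r=\omega)\,\PP(\Omega^r=\omega,O^r=o)\big|.
\end{multline*}
By Pinsker's inequality, the sum of $\Delta_r$ over all its arguments is at most $\sqrt{2J_r(\mathbf t)}$. Each pair $(\omega,o)$ determines a tuple of frames $\mathbf z=(z_1,\ldots,z_d)$, with $z_r$ read from $\omega$ and the others from $o$. Let $e(\mathbf t,\mathbf z)$ be the sum of $\Delta_r(\omega,c,o)$ over all $r$, all $c\in[k]$, and all $(\omega,o)$ that determine $\mathbf z$. By \eqref{eq: small info} and concavity,
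\begin{equation}\label{eq: total error}
\EE_{\mathbf t}\sum_{\mathbf z}e(\mathbf t,\mathbf z)\leq d\sqrt{\frac{2d(\kappa+\log(k+1))}{L}}.
\end{equation}

For $a\in[k]^d$ define a measure on $A$ by
\[ \nu_{\mathbf t,\mathbf z,a}(x)=\PP\big(X=x,\text{ and }Z^r=z_r,\ Y^r=a_r\text{ for all }r\big). \]
By (ii) it is supported on the box $z_1(a_1)\times\cdots\times z_d(a_d)$. Suppose that $a\neq a'$ differ only in coordinate $r$, and put $o=(z_s,a_s)_{s\neq r}$. Then
\[ \pi_r\nu_{\mathbf t,\mathbf z,a}(y)=\sum_\omega\PP(\Omega^r=\omega,Y^r=a_r,O^r=o), \]
where $\omega$ runs over the values which have first entry $y$ and determine the frame $z_r$. By (iii), replacing $a_r$ by $a'_r$ changes the summand by at most $\Delta_r(\omega,a_r,o)+\Delta_r(\omega,a'_r,o)$. Hence
\[ \|\pi_r\nu_{\mathbf t,\mathbf z,a}-\pi_r\nu_{\mathbf t,\mathbf z,a'}\|_1\leq e(\mathbf t,\mathbf z). \]
Finally, $\EE_{\mathbf t}\sum_{\mathbf z,a}\nu_{\mathbf t,\mathbf z,a}(A)=\beta$. By \eqref{eq: criterion} and \eqref{eq: total error}, some $(\mathbf t,\mathbf z)$ satisfies
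\[ \sum_{a\in[k]^d}\nu_{\mathbf t,\mathbf z,a}(A)>dk^{d+1}e(\mathbf t,\mathbf z). \]
One of the $k^d$ terms exceeds $dk\,e(\mathbf t,\mathbf z)$, and Lemma~\ref{Lem: gluing} applies.
\end{proof}

\section{Cartesian products of arithmetic replicas}
To prove Theorem~\ref{Thm: general} we reveal each coordinate in blocks of a fixed length, and take the cells of our frames to lie below the leaves of a replica.

\begin{pro}\label{Prop: block frames}
Let $\gamma>\log_b(b-1)$. There is $c>0$ such that the following holds whenever $q$ is large enough and $n$ is large enough in terms of $q$. Suppose that $A\subset(\partial T_n)^d$ is non-empty and all its fibres have at least $b^{\gamma n}/d$ points. Then there are replicas $R_1,\ldots,R_d$ of $T_{\lfloor cq\rfloor}$, each lying within $q+1$ consecutive levels, such that the frames
\[ \big(\{x\in\partial T_n:x\text{ extends }y\}\big)_{y\in\partial R_r},\qquad r\in[d], \]
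are universal for $A$.
\end{pro}
\begin{proof}
Choose $\gamma_1\in(\log_b(b-1),\gamma)$ and put $\delta=(\gamma-\gamma_1)/4$. Let $c$ be given by Proposition~\ref{Prop: linear} for $\gamma_1$, and let $q\geq1/\delta$ be large enough for that proposition. Set
\[ h=\lfloor cq\rfloor,\qquad K=b^h,\qquad L=\lfloor n/q\rfloor,\qquad\eta=\frac{\delta}{8db^q}. \]
Let $X$ be uniform on $A$. Fix a direction $r$, and let $F$ be the $r$-fibre through $X$. Write $X_r=\xi_1\cdots\xi_L\xi'$, with each $\xi_t\in\Lambda^q$, and let $u_t=\xi_1\cdots\xi_{t-1}$.

Call $w\in\Lambda^q$ \textit{heavy} at step $t$ if, among the words of $F$ beginning with $u_t$, a proportion at least $\eta$ begin with $u_tw$. Call the step \textit{rich} if there are at least $b^{\gamma_1q}$ heavy blocks, and \textit{light} if $\xi_t$ is not heavy.

At a rich step, Proposition~\ref{Prop: linear} gives a replica of $T_h$ in the ancestor closure of the heavy blocks. Choose one by a fixed rule, prefix it by $u_t$, and list its leaves lexicographically as $y_1,\ldots,y_K$. Let $Z_t(a)$ be the set of words of length $n$ extending $y_a$. These cells are disjoint, and
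\[ p_a:=\PP(X_r\in Z_t(a)\mid X_{-r},u_t)\geq\eta. \]
If $X_r\in Z_t(a)$, use a fresh coin to set $Y_t=a$ with probability $\eta/p_a$. In all other cases set $Y_t=0$. At a step which is not rich, all cells of $Z_t$ are empty and $Y_t=0$. Finally let $W_t=(\xi_t,Y_t)$.

The variables $Y_1,\ldots,Y_{t-1}$ depend only on $X_{-r}$, $u_t$ and their coins. So given $\Omega_t$, the word $X_r$ is still uniform among the words of $F$ beginning with $u_t$, and
\[ \PP(Y_t=a\mid\Omega_t)=\eta\,\mathbf 1[\text{step $t$ is rich}]\qquad(a\in[K]). \]
We have thus built a $K$-splitting sequence. Since $X_r$ determines $u_t$, and $Z_t$ is determined by $u_t$ and a subset of $T_q$, its cost is at most $|T_q|\log2$.

It remains to bound $\beta$ from below. Each step is light with probability at most $b^q\eta$. By Markov's inequality, there are more than $\delta L$ light steps with probability at most $1/(8d)$.

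Next we count the words of $F$ having at most $\delta L$ light steps and at most $\delta L$ rich steps. There are at most $2^L$ choices for the set of steps that are light or rich. At each of these steps there are at most $b^q$ choices of block, and at every other step there are fewer than $b^{\gamma_1q}$. The count is therefore at most
\[ 2^Lb^{2\delta qL}b^{\gamma_1qL}b^q\leq b^{(\gamma-\delta)n+q}, \]
which is a proportion at most $db^{q-\delta n}$ of $F$. Hence, with probability at least $1-1/(8d)-o(1)$ as $n\to\infty$, at least $\delta L$ steps are rich.

The variables $\mathbf 1[Y_t\neq0]-K\eta\,\mathbf 1[\text{step $t$ is rich}]$ are martingale differences bounded by $1$. By Chebyshev's inequality their average is at most $\delta\eta/2$ in absolute value with probability $1-o(1)$. So if $\rho_r$ is the proportion of steps with $Y_t\neq0$, then for large $n$ we have $\rho_r\geq\delta\eta/2$ with probability at least $1-1/(2d)$.

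Carrying out this construction in every direction gives
\[ \beta=\EE\,\rho_1\cdots\rho_d\geq\tfrac12(\delta\eta/2)^d. \]
This bound, the bound on the cost, and $K$ are all independent of $n$, while $L\to\infty$. Thus Proposition~\ref{Prop: sync} provides universal frames. Their cells are non-empty, so they come from rich steps and have the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: general}]
Put $\gamma=\alpha-(d-1)$. By Lemma~\ref{Lem: pruning} we may pass to a non-empty subset of $A$ whose fibres all have at least $b^{\gamma n}/d$ points. Take $R_1,\ldots,R_d$ from Proposition~\ref{Prop: block frames}, and let $\sigma_r\subset\{0,\ldots,q\}$ be a translate of the signature of $R_r$. Then $|\sigma_r|\geq cq$.

Averaging over $j_2,\ldots,j_d\in\{-q,\ldots,q\}$ gives shifts for which
\[ |\sigma_1\cap(\sigma_2+j_2)\cap\cdots\cap(\sigma_d+j_d)|\geq(c/3)^dq. \]
If $q$ was chosen large enough, Theorem~\ref{Th: Sz} finds a progression of length $k+1$ in this intersection. So the signatures of the $R_r$ contain progressions of length $k+1$ with the same difference.

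Inside $R_r$, choose a vertex at the first level of its progression. For each of the $b$ children of this vertex in $R_r$, choose a descendant in $R_r$ at the next level of the progression, and continue in this way. This produces arithmetic replicas $S_r\subset R_r$ of $T_k$ with a common gap.

Assign to each leaf of $S_r$ a leaf of $R_r$ extending it. These assignments are injective, so they carry forests to forests. Universality now gives the second assertion of the theorem. Applying it to one-point forests shows that $\partial S_1\times\cdots\times\partial S_d\subset\Gamma_A$. The first assertion follows because $\Gamma_A$ is closed under coordinatewise prefixes.
\end{proof}

\begin{rema}[Sharpness of the exponent]
The example $\{0,\ldots,b-2\}^n\times(\Lambda^n)^{d-1}$ from \cite{FS} has exactly $b^{\acrit(d,b)n}$ points, and its first coordinate generates no replica of $T_1$.
\end{rema}

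\section{Forests in ordered product sets}
For Theorem~\ref{Thm: ordered} the fibres are much smaller, and may branch very unevenly in any fixed tree. We therefore split each fibre by rank, which makes the branching exactly balanced. The difficulty is now to keep the cost low, since an arbitrary endpoint of a cell could take $\log N$ units of information to describe. We leave a buffer between neighbouring cells, and place the endpoint at a round number inside it.

\begin{lem}\label{Lem: rank}
Let $R=2dk$. Suppose that $A\subset[N]^d$ is non-empty and that every $r$-fibre has at least $R^L$ points. Let $X$ be uniform on $A$. Then there is a $k$-splitting sequence of length $L$ in direction $r$ such that each $Z_t$ is a partition of $[N]$ into consecutive intervals in increasing order, $\PP(Y_t=0)=1/(2d)$, and the cost is at most
\[ \frac{R\log N}{L}+k\log\big(8(1+\log_2N)^2\big). \]
\end{lem}
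\begin{proof}
Let $f_0<\cdots<f_{m-1}$ be the $r$-fibre through $X$. Put $f_m=N+1$ and define
\[ g(u)=f_{\lfloor mu\rfloor}\quad(0\leq u\leq1),\qquad\ell([u,v))=g(v)-g(u). \]
Since $m\geq R^L$, every $R$-adic interval $J\subset[0,1)$ of length at least $R^{-L}$ has $1\leq\ell(J)\leq N$.

If $X_r=f_i$, choose $U$ uniformly in $[i/m,(i+1)/m)$. Then $X_r=g(U)$, and $U$ is uniform on $[0,1)$ and independent of $X_{-r}$. Let $W_t$ be the $t$th digit of $U$ in base $R$, and let $J_t$ be the $R$-adic interval of length $R^{-t}$ containing $U$. Given $\Omega_t$, the interval $J_t$ is uniform among the $R$ children of $J_{t-1}$.

Divide these children into $k$ consecutive groups of $2d$. Call the last child in group $a$ its \textit{buffer}, and denote it by $B_a=[u_a,v_a)$. Set $Y_t=0$ if $J_t$ is a buffer, and otherwise let $Y_t$ be the number of its group. Condition (iii) of Definition~\ref{Def: splitting} holds, and $\PP(Y_t=0)=1/(2d)$.

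For $1\leq a<k$ put $s_a=\lfloor\log_2\ell(B_a)\rfloor$. The interval $(g(u_a),g(v_a)]$ contains at least $2^{s_a}$ consecutive integers. Let $\theta_a$ be the least multiple of $2^{s_a}$ in it. With $\theta_0=1$ and $\theta_k=N+1$, define
\[ Z_t(a)=\{x\in[N]:\theta_{a-1}\leq x<\theta_a\}. \]
This frame is determined by $\Omega_t$. Since $g$ is non-decreasing, the $\theta_a$ are increasing, and $Y_t=a\neq0$ implies $X_r\in Z_t(a)$. So (i) and (ii) hold.

To estimate the cost, put $s=\lfloor\log_2\ell(J_{t-1})\rfloor$. Both $X_r$ and $\theta_a$ lie between the values of $g$ at the endpoints of $J_{t-1}$, so $|\theta_a-X_r|<2^{s+1}$. Given $X_r$, $s$ and $s_a$, the number of possible values of $\theta_a$ is therefore at most
\[ 2^{s+2-s_a}\leq\frac{8\,\ell(J_{t-1})}{\ell(B_a)}. \]
Each of $s$ and $s_a$ takes at most $1+\log_2N$ values. Hence
\begin{equation}\label{eq: one endpoint}
\HH(\theta_a\mid X_r)\leq\log\big(8(1+\log_2N)^2\big)+\EE\log\frac{\ell(J_{t-1})}{\ell(B_a)}.
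\end{equation}
Every child $J$ of $J_{t-1}$ has $\ell(J)\leq\ell(J_{t-1})$. Enlarging the sum over the buffers to a sum over all children thus gives
\[ \sum_{a<k}\EE\log\frac{\ell(J_{t-1})}{\ell(B_a)}\leq R\,\EE\log\frac{\ell(J_{t-1})}{\ell(J_t)}. \]
Summed over $t$, the right-hand side telescopes to $R\,\EE\log(\ell(J_0)/\ell(J_L))\leq R\log N$. Together with \eqref{eq: one endpoint}, this proves the bound on the cost.
\end{proof}

We obtain Theorem~\ref{Thm: ordered} in a stronger form, in which $A$ is compared with its own number of fibres and one choice of intervals serves for all forests.

\begin{thm}[Refined form of Theorem~\ref{Thm: ordered}]\label{Thm: refined}
For all $d\geq2$ and $k\geq1$ there is $C=C(d,k)$ such that, if $N\geq2$ and a non-empty set $A\subset[N]^d$ satisfies
\[ |A|\geq\lambda(A)\exp\big(C\sqrt{\log N}\big), \]
then there are $d$ partitions of $[N]$, each into $k$ consecutive intervals in increasing order, which are universal for $A$.
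\end{thm}
\begin{proof}
Let $L=\lceil C_1\sqrt{\log N}\rceil$, with $C_1=C_1(d,k)$ to be chosen. Take $C$ so large that $\exp(C\sqrt{\log N})\geq(2dk)^L$ for all $N\geq2$. By Lemma~\ref{Lem: pruning} we may assume that all fibres of $A$ have at least $(2dk)^L$ points. Apply Lemma~\ref{Lem: rank} in every direction. A union bound gives $\beta\geq1/2$. The bound $\kappa$ on the costs satisfies
\[ \frac{\kappa+\log(k+1)}{L}\leq\frac{2dk}{C_1^2}+\frac{k\log\big(8(1+\log_2N)^2\big)+\log(k+1)}{C_1\sqrt{\log N}}. \]
The right-hand side tends to $0$ as $C_1\to\infty$, uniformly in $N\geq2$. So \eqref{eq: criterion} holds for a suitable $C_1$, and Proposition~\ref{Prop: sync} completes the proof.
\end{proof}

Theorem~\ref{Thm: ordered} follows because $\lambda(A)\leq dN^{d-1}$. For the corollaries we must also control the order between different coordinates. The next lemma is a variant of the dyadic decompositions in \cite{PaT} and \cite{FJKMV}.

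\begin{lem}\label{Lem: separation}
Let $A\subset[N]^d$ be non-empty and let $E\subset[d-1]$. Suppose that $x_r<x_{r+1}$ for all $x\in A$ and $r\in E$. Then there is a non-empty $A'\subset A$ such that $x_r<x'_{r+1}$ for all $x,x'\in A'$ and $r\in E$, and
\[ \frac{|A'|}{\lambda(A')}\geq\frac{|A|}{\lambda(A)(1+\log_2N)^2}. \]
\end{lem}
\begin{proof}
For $i<j$ in $[N]$, let $2^e$ be the largest power of $2$ having a multiple in $(i,j]$. By maximality this multiple is unique, and we call it $\theta(i,j)$. It is determined by $e$ together with either one of $i$ and $j$.

Partition $A$ according to the vector $(\theta(x_r,x_{r+1}))_{r\in E}$. Every part has the required separation property. Along a fibre at most two entries of the vector can vary, and each takes at most $1+\log_2N$ values. So the sum of $\lambda(A')$ over the parts $A'$ is at most $(1+\log_2N)^2\lambda(A)$, and some part satisfies the inequality.
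\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor: hypergraphs}]
Identify each of the $d$ intervals of $\mathcal T$ with an initial segment of $[k]$, for a suitable $k$. Its edges, listed in order of construction, then form a forest $P\subset[k]^d$.

Given a $d$-uniform hypergraph on $[n]$, let $A\subset[n]^d$ be the set of its edges written as increasing tuples. Suppose that
\[ |A|\geq dn^{d-1}(1+\log_2n)^2\exp\big(C\sqrt{\log n}\big). \]
Lemma~\ref{Lem: separation} with $E=[d-1]$ gives a set $A'$ to which Theorem~\ref{Thm: refined} applies. The resulting maps $\varphi_r$ are increasing, and the separation property places the image of $\varphi_r$ before that of $\varphi_{r+1}$. Together they embed $\mathcal T$ in an order-preserving way.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor: blow-ups}]
Let $G\subset[N]^2$ be the set of ones of a matrix, with $|G|\geq DN^{2-1/s}$ and $D^s\geq2s^2$. As in the unordered case \cite{GJN}, we work with the copies of $K_{s,s}$ in $G$. Let $h_{i,j}$ count the tuples $(x_1,\ldots,x_i,y_1,\ldots,y_j)$, repetitions allowed, for which all pairs $(x_l,y_{l'})$ lie in $G$.

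The number $h_{i,s}$ is the sum, over $s$-tuples of columns, of the $i$th power of the number of common neighbours. It is therefore log-convex in $i$. Also $h_{0,s}=N^s$, and $h_{1,s}\geq N(|G|/N)^s\geq D^sN^s$ by convexity. Hence $h_{s,s}\geq D^sh_{s-1,s}$, and symmetrically $h_{s,s}\geq D^sh_{s,s-1}$.

At most $\binom s2(h_{s-1,s}+h_{s,s-1})\leq h_{s,s}/2$ of the tuples counted by $h_{s,s}$ repeat a row or a column. Let $A\subset[N]^{2s}$ consist of those with $x_1<\cdots<x_s$ and $y_1<\cdots<y_s$. Then
\[ |A|\geq\frac{h_{s,s}}{2(s!)^2}\qquad\text{and}\qquad\lambda(A)\leq s(h_{s-1,s}+h_{s,s-1})\leq\frac{2s\,h_{s,s}}{D^s}. \]
Take $D=\exp(C'\sqrt{\log N})$ with $C'$ large in terms of $s$ and $k$. Lemma~\ref{Lem: separation} with $E=[2s-1]\setminus\{s\}$ gives a set $A'$ satisfying the hypothesis of Theorem~\ref{Thm: refined} in dimension $2s$. Apply that theorem to the forest
\[ \{(\underbrace{a,\ldots,a}_{s},\underbrace{c,\ldots,c}_{s}):(a,c)\in P\}\subset[k]^{2s}, \]
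choosing all values of the $\varphi_r$ among the corresponding coordinates of points of $A'$. The rows $\varphi_i(a)$ increase lexicographically in $(i,a)\in[s]\times[k]$, and the columns $\varphi_{s+j}(c)$ increase lexicographically in $(j,c)$. Since $(\varphi_i(a),\varphi_{s+j}(c))\in G$ whenever $(a,c)\in P$, the matrix contains $P^{(s)}$.
\end{proof}

\begin{rema}[Sharpness of the bounds]
Pettie and Tardos \cite[Theorem 1.2 and the appendix]{PeT} constructed sets $G\subset[N]^2$ of size $N\exp(\Omega(\sqrt{\log N}))$ with no ordered copy of the path
\[ P_0=\{(1,3),(1,1),(2,1),(2,4),(3,4),(3,2)\}. \]
The set $G\times[N]^{d-2}$ then avoids the tight tree $P_0\times\{1\}^{d-2}$. So for every $d$, the factor $\sqrt{\log N}$ in Theorem~\ref{Thm: ordered} and Corollary~\ref{Cor: hypergraphs} cannot be replaced by anything of smaller order.

The exponent in Corollary~\ref{Cor: blow-ups} is sharp whenever some row of $P$ has more than $(s-1)!$ ones, because norm graphs \cite{ARS} have $\Omega(N^{2-1/s})$ edges and no $K_{s,(s-1)!+1}$. Our argument does use the block structure of $P^{(s)}$, and does not treat arbitrary reorderings of its rows and columns.
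\end{rema}

\section{Product structure at every growth rate}
The proof of Theorem~\ref{Thm: product} again lets the scales vary independently, but keeps them close to the diagonal so that no entropy is lost.

\begin{proof}[Proof of Theorem~\ref{Thm: product}]
We may assume $0\leq\alpha\leq d$. All error terms below are for $n\to\infty$ with $b,d,q$ fixed, and are uniform in $A$ and $\alpha$.

Let $X$ be uniform on $A$, and put $L=\lfloor n/q\rfloor$ and $M=\lfloor\sqrt L\rfloor$. Let $\xi^r_1,\ldots,\xi^r_L$ be the successive blocks of length $q$ in $X_r$. For a vector of indices $\mathbf t$, define
\[ U_{\mathbf t}=(\xi^r_1\cdots\xi^r_{t_r-1})_{r=1}^d\qquad\text{and}\qquad\xi_{\mathbf t}=(\xi^r_{t_r})_{r=1}^d. \]
Choose $\mathbf t=\mathbf j+i\mathbf 1$, where $\mathbf 1=(1,\ldots,1)$, and $\mathbf j\in[M]^d$ and $i\in\{0,\ldots,L-M\}$ are independent and uniform.

For fixed $\mathbf j$, the entropies along the diagonal telescope:
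\[ \sum_{i=0}^{L-M}\HH(\xi_{\mathbf j+i\mathbf 1}\mid U_{\mathbf j+i\mathbf 1})=\HH(U_{\mathbf j+(L-M+1)\mathbf 1})-\HH(U_{\mathbf j})\geq(\alpha n-2dMq)\log b. \]
Indeed, the first tuple on the right omits at most $Mq$ letters from each coordinate of $X$, and the second contains at most $Mq$ letters from each. Hence
\begin{equation}\label{eq: diagonal entropy}
\EE_{\mathbf t}\,\HH(\xi_{\mathbf t}\mid U_{\mathbf t})\geq(\alpha-o(1))\,q\log b.
\end{equation}

Let $\mu_{\mathbf t,u}$ be the law of $\xi_{\mathbf t}$ given $U_{\mathbf t}=u$, and let $\bar\mu_{\mathbf t,u}$ be the product of its $d$ marginals. Averaging over $u$ according to the law of $U_{\mathbf t}$, we have
\[ \EE_u\,\mathrm D(\mu_{\mathbf t,u}\|\bar\mu_{\mathbf t,u})=\sum_{r=1}^{d-1}\II\big(\xi^r_{t_r};(\xi^s_{t_s})_{s>r}\mid U_{\mathbf t}\big). \]
Sum the $r$th term over $j_r\in[M]$, holding $i$ and the other $j_s$ fixed. By the chain rule, the result is at most $\HH((\xi^s_{t_s})_{s>r})\leq dq\log b$. Therefore
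\begin{equation}\label{eq: near product}
\EE_{\mathbf t,u}\,\mathrm D(\mu_{\mathbf t,u}\|\bar\mu_{\mathbf t,u})\leq\frac{d^2q\log b}{M}.
\end{equation}
The relative entropy thus exceeds $M^{-1/2}$ with probability $o(1)$. Since $\HH(\mu_{\mathbf t,u})\leq dq\log b$, equation \eqref{eq: diagonal entropy} and Pinsker's inequality give a pair $(\mathbf t,u)$ for which $\mu=\mu_{\mathbf t,u}$ and $\bar\mu=\bar\mu_{\mathbf t,u}$ satisfy
\[ \HH(\mu)\geq(\alpha-o(1))\,q\log b\qquad\text{and}\qquad\|\mu-\bar\mu\|_1=o(1). \]

Let $\mu_r$ be the $r$th marginal of $\mu$, and put $B_r=\{w\in\Lambda^q:\mu_r(w)\geq\eta\}$. The complement of $B_r$ has $\mu_r$-measure at most $b^q\eta$. We can therefore fix $\eta=\eta(b,d,q,\varepsilon)>0$ so small that $B_r\neq\emptyset$ and
\[ \HH(\mu_r)\leq\log|B_r|+\frac{\varepsilon q\log b}{2d}. \]
As $\HH(\mu)\leq\sum_r\HH(\mu_r)$, we get $|B_1|\cdots|B_d|\geq b^{(\alpha-\varepsilon)q}$ for large $n$. Every $w\in B:=B_1\times\cdots\times B_d$ has $\bar\mu(w)\geq\eta^d$. For large $n$ this forces $\mu(w)>0$, and so $uw\in\Gamma_A$.

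For the last assertion, note that $u\Gamma_B\subset\Gamma_A$. If $\mathcal C$ does not occur in $\Gamma_A$, then it does not occur in $\Gamma_B$. So whenever $\alpha$ is less than the critical exponent of $\mathcal C$, for every $q$ and $\varepsilon$ there is a Cartesian product of height $q$ and size at least $b^{(\alpha-\varepsilon)q}$ in whose ancestor closure $\mathcal C$ does not occur. The two exponents are therefore equal.
\end{proof}

\end{document}
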